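\documentclass[english]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\lt}{\mathfrak{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
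\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\title[Real structures via real logarithms]{Real structures on horospherical homogeneous spaces via real logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moser-Jauslin and Terpereau determined when a horospherical homogeneous space carries an equivariant real structure, and counted these structures up to equivalence. We give a short proof of their theorem by showing that the equivalence classes correspond to the real logarithms of one element of a torus, taken modulo a lattice. The proof uses no quasi-split form, no Galois cohomology and no classification of real tori. It also yields a representative of every class.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected complex reductive group with a \emph{real group structure} $\sigma$, that is, an antiregular group automorphism whose square is the identity. A \emph{$(G,\sigma)$-equivariant real structure} on a $G$-variety $X$ is an antiregular involution $\mu$ of $X$ with $\mu(g\cdot x)=\sigma(g)\cdot\mu(x)$ for $g\in G$ and $x\in X$. Two of them are \emph{equivalent} when a $G$-equivariant automorphism of $X$ conjugates one to the other.

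We consider $X=G/H$, where the closed subgroup $H$ is \emph{horospherical}: it contains a maximal unipotent subgroup of $G$. The conjugacy class of $H$ is recorded by its \emph{datum} $(I,M)$, which consists of a set of simple roots and a lattice of characters (\S~\ref{sec:datum}). Through $\sigma$, the group $\Gamma=\Gal(\C/\R)=\{1,\gamma\}$ acts on such pairs (\S~\ref{sec:group}). When $(I,M)$ is $\Gamma$-stable, there is a further invariant $\Delta_H(\sigma)$ (\S~\ref{sec:delta}). The purpose of this note is to give a simpler proof of the main theorem of Moser-Jauslin and Terpereau \cite[Theorem~0.1]{MJT22}.

\begin{theorem}\label{th:1}
\emph{(Theorem~\ref{th:main} and Proposition~\ref{prop:number})}\
Let $H$ be a horospherical subgroup of $G$ with datum $(I,M)$. Then $G/H$ carries a $(G,\sigma)$-equivariant real structure if and only if $(I,M)$ is $\Gamma$-stable and $\Delta_H(\sigma)$ is trivial. In that case these structures form exactly $2^n$ equivalence classes, where
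\[ n=\rk_{\Q}(1-\gamma)-\rk_{\F_2}(1-\gamma) \]
is the difference between the ranks of $1-\gamma$ on $M\otimes\Q$ and on $M/2M$.
\end{theorem}

\begin{remark}
In \cite{MJT22} the exponent is the number of circle factors in a decomposition of a real torus into indecomposable ones. It equals the integer $n$ above; see Remark~\ref{rk:n1}.
\end{remark}

The idea is to pick any $c\in G$ that conjugates a Borel pair $(B,T)$ to $(\sigma(B),\sigma(T))$. If the datum is stable and $H$ is in standard position, then $gH\mapsto\sigma(g)cH$ is well defined. Its square is right translation by $z=\sigma(c)c$, viewed in the torus $N_G(H)/H$. To get an involution we divide by a square root of $z$: every real logarithm $w$ of $z$ gives a real structure
\[ gH\longmapsto\sigma(g)\,c\,\exp(-w/2)\,H. \]
A few lines of linear algebra show that all classes arise in this way, and tell when two logarithms give the same class. Existence and counting are thus settled together, for all $\sigma$ at once.

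Here is how this relates to earlier work.
\begin{itemize}[leftmargin=*]
\item The proof in \cite{MJT22} has four stages. It treats quasi-split $\sigma$, passes to inner twists, parametrizes the classes by a Galois cohomology group shown to be unchanged by twisting, and computes that group by decomposing a real torus. It relies on the existence of quasi-split inner forms and on the classification of involutions in $\GL_r(\Z)$. Neither result is needed here.
\item Borovoi \cite{Bor18} and Borovoi--Gagliardi \cite{BG22} prove a twisting theorem over any field of characteristic zero, and \cite{BG22} extends the existence criterion to spherical homogeneous spaces, again through a quasi-split model. See also \cite{MJT24} and the survey \cite{Ter22}. The equation $z\tau(a)a=1$ below is the usual descent obstruction, which also underlies these works. Our way of solving it is specific to $\R$.
\item Recovering a real structure from the image of the base point is standard; see \cite[Theorem~2.1]{Akh15} and \cite[Lemma~2.4]{MJT22}. The element $c$ is the one classically used to define the $*$-action; see Borovoi's appendix \cite[\S~A.2]{MJT22}. The datum and its properties are due to Pasquier \cite[\S~2]{Pas08}. We reprove what we use.
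\item Computing the cohomology of a real torus from its lattice by the exponential map is classical; see Borovoi--Timashev \cite[\S~3]{BT21}, and Casselman \cite{Cas08} for computations with such lattices. We borrow this device and claim no novelty for the lattice count. We apply it to the obstruction $z$ itself, so that no real structure has to be found first.
\end{itemize}

In \S\S~\ref{sec:group}--\ref{sec:horo} we define the objects that appear in Theorem~\ref{th:1}. The theorem is proved in \S\S~\ref{sec:log}--\ref{sec:number}. In \S~\ref{sec:examples}, which the proof does not use, we turn the criterion into a sign test and work out examples.

\smallskip

\noindent\textbf{Notation.}
Varieties are identified with their sets of complex points. We fix a Borel subgroup $B\subseteq G$, with unipotent radical $U$, and a maximal torus $T\subseteq B$. We write $\X$ for the character lattice of $T$, $\Sr$ for the set of simple roots, and $U_\alpha$ for the root subgroups. We use the following textbook facts; see \cite{Hum75}.
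\begin{itemize}[leftmargin=*]
\item In a connected linear algebraic group, all Borel pairs are conjugate, and so are all maximal connected unipotent subgroups. Also $N_G(U)=N_G(B)=B$ and $B\cap N_G(T)=T$.
\item The closed subgroups containing $B$ are the groups $P_I=\langle B,U_{-\alpha}\ (\alpha\in I)\rangle$ for $I\subseteq\Sr$. They are connected and pairwise distinct. Restriction to $T$ identifies the character group $\X(P_I)$ with the set of $\chi\in\X$ orthogonal to the coroots $\alpha^\vee$, $\alpha\in I$.
\item The $G$-equivariant automorphisms of a homogeneous space $G/H$ are the right translations $R_b\colon gH\mapsto gbH$ with $b\in N_G(H)/H$.
\end{itemize}

\section{Real group structures}\label{sec:group}

As $(\sigma(B),\sigma(T))$ is a Borel pair, there is $c\in G$ with $\sigma(B)=cBc^{-1}$ and $\sigma(T)=cTc^{-1}$. We fix any such $c$ and put
\[ \tau(g)=c^{-1}\sigma(g)c,\qquad z=\sigma(c)c=c\,\tau(c). \]
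The antiregular automorphism $\tau$ preserves $B$, $T$ and $U$. From $\sigma^2=\mathrm{id}$ we get
\[ \tau(z)=z,\qquad \tau^2(g)=z^{-1}gz. \]
Thus $z$ normalizes $B$ and $T$, so $z\in T$. Hence $\tau$ is an involution on $T$, although it need not be one on $G$.

The group $\Gamma$ acts on $\X$ by $(\gamma\chi)(t)=\overline{\chi(\tau(t))}$. We have $\tau(U_\alpha)=U_{\gamma\alpha}$ for every root $\alpha$, and $\gamma\Sr=\Sr$ because $\tau(B)=B$. The other possible choices of $c$ are the elements $ct$ with $t\in T$. Such a change does not affect $\tau|_T$ or the $\Gamma$-action, and it replaces $z$ by $z\,\tau(t)\,t$.

\section{Horospherical subgroups}\label{sec:horo}

\subsection{The datum}\label{sec:datum}

\begin{definition}
For $I\subseteq\Sr$ and a sublattice $M\subseteq\X(P_I)$, let
\[ H_{(I,M)}=\{p\in P_I \mid \chi(p)=1\text{ for all }\chi\in M\}. \]
This is a normal subgroup of $P_I$ containing $U$. A subgroup of $G$ has \emph{datum} $(I,M)$ if it is conjugate to $H_{(I,M)}$.
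\end{definition}

Conjugate subgroups give isomorphic $G$-varieties. So from now on $H=H_{(I,M)}$, and we write $P=P_I$ and $\T=\Hom(M,\C^*)$. Evaluation of characters is a homomorphism $P\to\T$ with kernel $H$. Its restriction to $T=\Hom(\X,\C^*)$ is already onto, since $\C^*$ is divisible. We therefore identify $P/H$ with the torus $\T$, whose character lattice is $M$.

\begin{lemma}\label{lem:rigid}\
\begin{enumerate}[(i),leftmargin=*]
\item If $a\in G$ and $U\subseteq aHa^{-1}$, then $a\in P$. In particular $N_G(H)=P$.
\item We have $\tau(H)=H$ if and only if $(\gamma I,\gamma M)=(I,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $a^{-1}Ua$ and $U$ are maximal connected unipotent subgroups of $P$. Hence $a^{-1}Ua=pUp^{-1}$ for some $p\in P$, and $ap\in N_G(U)=B\subseteq P$.

(ii) By \S~\ref{sec:group} we have $\tau(P_I)=P_{\gamma I}$, and then $\tau(H_{(I,M)})=H_{(\gamma I,\gamma M)}$. The group $H_{(I,M)}$ determines the pair $(I,M)$, because $P_I=N_G(H)$ and $M$ is the character lattice of $P_I/H$.
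\end{proof}

\begin{remark}
The statement of Theorem~\ref{th:1} presupposes Pasquier's result that every horospherical subgroup has exactly one datum. For completeness we recall the argument. Uniqueness follows from Lemma~\ref{lem:rigid} and its proof, since $H$ is the only conjugate of $H$ that contains $U$. For existence, let $H'\supseteq U$ be a closed subgroup. By Chevalley's theorem \cite[\S~11.2]{Hum75}, it is the stabilizer of a line $\C v$ in a finite-dimensional $G$-module. Split this module into simple summands, and let $v_j$ be the nonzero components of $v$. They are fixed by $U$, so they are highest weight vectors. The common stabilizer of the lines $\C v_j$ is therefore some $P_J$, acting on them by characters $\lambda_j$. An element of $G$ preserves $\C v$ exactly when it multiplies all the $v_j$ by the same scalar. So $H'=H_{(J,M')}$, where $M'$ is spanned by the differences $\lambda_j-\lambda_k$.
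\end{remark}

\subsection{The invariant \texorpdfstring{$\Delta_H(\sigma)$}{Delta}}\label{sec:delta}

Suppose that $(I,M)$ is $\Gamma$-stable. Then $\tau$ preserves $H$ and $P$, so it acts on $\T$. Since $T\to\T$ is onto, this action is the involution given by
\[ \tau(a)(\chi)=\overline{a(\gamma\chi)}\qquad(a\in\T,\ \chi\in M). \]
We keep the letter $z$ for the image of $z$ in $\T$.

\begin{definition}
The invariant $\Delta_H(\sigma)$ is the class of $z$ in $\T^\tau/\{\tau(a)a\mid a\in\T\}$.
\end{definition}

By the last sentence of \S~\ref{sec:group}, this class does not depend on $c$. In \cite[\S\S~1.3 and 3.3]{MJT22} the element $c$ is chosen so that $\tau$ is an involution $\sigma_{qs}$ of the whole of $G$. The $\Gamma$-action is defined there by $\sigma_{qs}$, and $\Delta_H(\sigma)$ is the class of $c\,\sigma_{qs}(c)=z$ in the same quotient, written $H^2(\Gamma,N_G(H)/H)$. So our action and our invariant coincide with those of \cite{MJT22}.

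\section{Equivariant real structures}

\subsection{Parametrization by real logarithms}\label{sec:log}

Let $\lt=\Hom(M,\C)$. The homomorphism $\exp\colon\lt\to\T$, $\exp(v)(\chi)=e^{v(\chi)}$, is onto, with kernel $\Lambda=\Hom(M,2\pi i\Z)$. When $(I,M)$ is $\Gamma$-stable, the formula $(\tau v)(\chi)=\overline{v(\gamma\chi)}$ defines an $\R$-linear involution of $\lt$ with $\exp\circ\,\tau=\tau\circ\exp$. The set of \emph{real logarithms} of $z$ is then
\[ L=\{w\in\lt\mid \tau w=w\text{ and }\exp(w)=z\}. \]
It is either empty or a coset of $\Lambda^\tau$.

\begin{theorem}\label{th:main}
If $(I,M)$ is not $\Gamma$-stable, then $G/H$ has no $(G,\sigma)$-equivariant real structure. If it is $\Gamma$-stable, then such a structure exists if and only if $\Delta_H(\sigma)$ is trivial, and
\[ w\longmapsto\bigl(gH\mapsto\sigma(g)\,c\,\exp(-w/2)\,H\bigr) \]
induces a bijection from $L/(1+\tau)\Lambda$ onto the set of equivalence classes of these structures.
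\end{theorem}

\begin{proof}
Let $\mu$ be an equivariant real structure, and write $\mu(eH)=caH$ with $a\in G$. The stabilizer of $\mu(eH)$ is $\sigma(H)$, so $aHa^{-1}=\tau(H)\supseteq U$. Lemma~\ref{lem:rigid} gives $a\in P$. Hence $\tau(H)=H$, and $(I,M)$ is $\Gamma$-stable.

Assume stability from now on. We have just seen that every equivariant real structure is one of the maps
\[ \mu_a(gH)=\sigma(g)\,c\,aH=c\,\tau(g)\,aH\qquad(a\in\T). \]
By the second expression these maps are well defined and antiregular. By the first they are $\sigma$-equivariant and pairwise distinct. Substituting, and using that $\T$ is commutative, we find
\begin{equation}\label{eq:rules}
\mu_a^2=R_{z\tau(a)a},\qquad R_b\circ\mu_a\circ R_b^{-1}=\mu_{ab\tau(b)^{-1}}\qquad(a,b\in\T).
\end{equation}
So some $\mu_a$ is an involution if and only if $z\tau(a)a=1$ has a solution in $\T$, that is, if and only if $\Delta_H(\sigma)$ is trivial.

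Write $a=\exp(-v)$ and $w=(1+\tau)v$. By \eqref{eq:rules}, $\mu_a$ is an involution exactly when $w\in L$. Every $w\in L$ occurs, namely for $v=w/2$. Let $a',v',w'$ be a second such triple. All equivariant automorphisms are of the form $R_b$ with $b\in\T$, so \eqref{eq:rules} gives
\[ \mu_a\sim\mu_{a'}\iff v-v'\in\Lambda+(1-\tau)\lt\iff w-w'\in(1+\tau)\Lambda. \]
The last equivalence holds because $(1-\tau)\lt=\Ker(1+\tau)$, as for any involution of a real vector space.
\end{proof}

\subsection{Number of equivalence classes}\label{sec:number}

\begin{proposition}\label{prop:number}
Suppose that $G/H$ has a $(G,\sigma)$-equivariant real structure. Let $r$ and $s$ be the ranks of $1-\gamma$ on $M\otimes\Q$ and on $M/2M$. Then the number of equivalence classes is $2^{r-s}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:main}, this number is the index of the second inclusion in
\[ 2\Lambda^\tau\subseteq(1+\tau)\Lambda\subseteq\Lambda^\tau. \]
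Elements $\ell\in\Lambda$ take purely imaginary values, so $(1+\tau)\ell=\ell\circ(1-\gamma)$. Thus $1+\tau$ on $\Lambda$ is the transpose of $1-\gamma$ on $M$. In particular the three lattices have rank $r$, and $[\Lambda^\tau:2\Lambda^\tau]=2^r$. The reduction map $(1+\tau)\Lambda\to\Lambda/2\Lambda$ has an image of order $2^s$. Its kernel is $2\Lambda^\tau$, since $\Lambda^\tau\cap2\Lambda=2\Lambda^\tau$. So the first inclusion has index $2^s$, and the second has index $2^{r-s}$.
\end{proof}

This completes the proof of Theorem~\ref{th:1}.

\begin{remark}\label{rk:n1}
In \cite[Proposition~3.25]{MJT22} the pair $(\T,\tau)$ is written as a product of $n_0$, $n_1$ and $n_2$ factors of the respective types $t\mapsto\bar t$, $t\mapsto\bar t^{-1}$ and $(t_1,t_2)\mapsto(\bar t_2,\bar t_1)$, and the count is $2^{n_1}$. On the character lattices of these factors, $1-\gamma$ has matrix $(0)$, $(2)$ and $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Their contributions to $r-s$ are $0$, $1$ and $0$. Hence $r-s=n_1$.
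\end{remark}

\subsection{A sign test and examples}\label{sec:examples}

Borovoi and Gagliardi \cite{BG22} use Tate duality to make the existence criterion explicit over local fields. Over $\R$, a test of this kind follows directly from Theorem~\ref{th:main}.

\begin{corollary}\label{cor:sign}
Suppose that $(I,M)$ is $\Gamma$-stable. Then $G/H$ has a $(G,\sigma)$-equivariant real structure if and only if $\chi(z)>0$ for all $\chi\in M^\Gamma$.
\end{corollary}

\begin{proof}
If $w\in L$ and $\chi\in M^\Gamma$, then $w(\chi)$ is real and $\chi(z)=e^{w(\chi)}>0$. Conversely, assume positivity. Since $M^\Gamma$ is a direct summand of $M$, the element $z$ has a logarithm $w$ that takes real values on $M^\Gamma$. As $\tau(z)=z$, we have $(w-\tau w)(\chi)\in2\pi i\Z$ for every $\chi\in M$. The imaginary part of this number is that of $w(\chi+\gamma\chi)$, which is zero. So $w\in L$.
\end{proof}

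\begin{example}\label{ex:SU}
Let $G=\SL_m$, with $B$ upper triangular and $T$ diagonal, and let $\varepsilon_1,\dots,\varepsilon_m\in\X$ be the diagonal entries. Write $m=2q+d$ with $q,d\geq0$. Let $Q$ be the permutation matrix that exchanges $j$ and $m+1-j$ for $j\leq q$ and fixes the $d$ middle indices. The fixed group of $\sigma(g)=Q\,{}^t\bar g^{-1}Q$ is $\SU(q+d,q)$.

Take $c=\diag(1_q,c_d,1_q)$, where $c_d\in\SL_d$ is antidiagonal with entries $1,-1,1,\dots$. This choice is allowed because $Qc$ is antidiagonal. We have $\sigma(c)=c$, and
\[ z=c^2=\diag\bigl(1_q,(-1)^{d-1}1_d,1_q\bigr),\qquad \gamma\varepsilon_j=-\varepsilon_{m+1-j}. \]
For $\SU(3,1)$, for instance, $z$ is not central and $\tau$ is not an involution of $G$.

Let $H=U$, so that $M=\X$. The fundamental weights satisfy $\gamma\varpi_j=\varpi_{m-j}$, so $n=0$. The lattice $M^\Gamma$ is spanned by the characters $\varpi_j+\gamma\varpi_j$, which are positive on $z$, together with $\varpi_{m/2}$ if $m$ is even. In that case $\varpi_{m/2}(z)=(-1)^{d/2}$. Hence $G/U$ has no equivariant real structure if $d\equiv2\pmod4$, and exactly one up to equivalence otherwise. This agrees with the Tits classes tabulated in \cite[Appendix~A]{MJT22}.
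\end{example}

\begin{example}
Keep the notation of Example~\ref{ex:SU} with $m=4$. The running example of \cite{MJT22} is $I=\{\varepsilon_2-\varepsilon_3\}$ and $M=\Z\chi$, where $\chi=\varepsilon_1+\varepsilon_4$. For all three unitary forms we have $\gamma\chi=-\chi$ and $\chi(z)=1$. Evaluation at $\chi$ identifies $\T$ with $\C^*$, the set $L$ with $2\pi i\Z$, and $(1+\tau)\Lambda$ with $4\pi i\Z$. So there are two classes, represented by $\mu_1$ and $\mu_{-1}$.
\end{example}

\begin{thebibliography}{MJT24}

\bibitem[Akh15]{Akh15}
D.~Akhiezer, \emph{Satake diagrams and real structures on spherical varieties}, Internat. J. Math. \textbf{26} (2015); arXiv:1403.0698.

\bibitem[Bor18]{Bor18}
M.~Borovoi, \emph{Existence of equivariant models of $G$-varieties}, arXiv:1804.08475.

\bibitem[BG22]{BG22}
M.~Borovoi and G.~Gagliardi, \emph{Existence of equivariant models of spherical varieties and other $G$-varieties}, Int. Math. Res. Not. IMRN (2022); arXiv:1810.08960.

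\bibitem[BT21]{BT21}
M.~Borovoi and D.~A. Timashev, \emph{Galois cohomology and component group of a real reductive group}, arXiv:2110.13062.

\bibitem[Cas08]{Cas08}
B.~Casselman, \emph{Computations in real tori}, in Representation theory of real reductive Lie groups, Contemp. Math. \textbf{472}, Amer. Math. Soc., 2008, 137--151.

\bibitem[Hum75]{Hum75}
J.~E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics \textbf{21}, Springer, 1975.

\bibitem[MJT22]{MJT22}
L.~Moser-Jauslin and R.~Terpereau, \emph{Real structures on horospherical varieties}, with an appendix by M.~Borovoi, Michigan Math. J. \textbf{71} (2022), 283--320; arXiv:1808.10793. Statement numbers refer to the arXiv version.

\bibitem[MJT24]{MJT24}
L.~Moser-Jauslin and R.~Terpereau, \emph{Forms of almost homogeneous varieties over perfect fields}, Ann. H. Lebesgue \textbf{7} (2024), 357--407.

\bibitem[Pas08]{Pas08}
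B.~Pasquier, \emph{Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc. Math. France \textbf{136} (2008), 195--225.

\bibitem[Ter22]{Ter22}
R.~Terpereau, \emph{Real structures on complex algebraic varieties with a reductive group action}, arXiv:2203.01232.

\end{thebibliography}

\end{document}
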